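# A short proof of the generalized Koszul duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a graded algebra whose degree 0 part need not be semisimple. Under a splitting condition on $A_0$, Li's generalized Koszul duality relates the Koszul modules of $A$ to those of its Yoneda algebra. We give a short, self-contained proof. After a change of grading, the linear resolution of $A_0$ becomes a coresolution over the Yoneda algebra, and the duality isomorphism is an evaluation map.

## 1. Introduction

Classical Koszul duality [2, 3] concerns graded algebras with semisimple degree 0 parts. This excludes many algebras arising in representation theory, such as modular category algebras of finite EI categories. In his thesis [6], Li extends the theory to such algebras while keeping the classical definitions.

Let $A=\bigoplus_{i\geqslant 0}A_i$ be a locally finite graded algebra. A locally finite graded $A$-module is *Koszul* if it has a *linear resolution*, that is, a graded projective resolution whose $i$-th term is generated in degree $i$. The algebra $A$ is *Koszul* if $A_0=A/A_{>0}$ is a Koszul module. Semisimplicity of $A_0$ is replaced by the following condition.

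**(S): Every monomorphism between projective $A_0$-modules splits, both for left modules and for right modules.**

Put $\Gamma=\operatorname{Ext}^*_A(A_0,A_0)$, $E=\operatorname{Ext}^*_A(-,A_0)$ and $E_\Gamma=\operatorname{Ext}^*_\Gamma(-,\Gamma_0)$. Our purpose is to prove the main theorem of [6], which is Theorem 2.3.1 there and also Theorem 1.2 of [8].

**Theorem 1.1.** *Let $A$ be a Koszul algebra such that $A_0$ satisfies (S). Then $\Gamma$ is a Koszul algebra, $\operatorname{Ext}^*_\Gamma(\Gamma_0,\Gamma_0)\cong A$ as graded algebras, and $E$ is a duality from the category of Koszul $A$-modules to the category of Koszul $\Gamma$-modules. In particular, for every Koszul $A$-module $M$, the $\Gamma$-module $EM$ is Koszul and there is a natural isomorphism $E_\Gamma EM\cong M$ of graded $A$-modules.*

The proofs in [6, 7, 8] follow the method of Green and Martínez-Villa [3]. They first show that Koszul modules are closed under cokernels of monomorphisms and under truncation. They next show, by an analysis of push-outs and pull-backs, that $EM$ is generated in degree 0. Finally they determine the syzygies of $EM$ one at a time. This identifies $E_\Gamma EM$ with $M$ in each degree, but the action of $A$ and the behavior on morphisms need a further argument. (The isomorphism $\hom_A(L,M)\cong\operatorname{Hom}_{A_0}(L_0,M_0)$ used at the end of the proofs in [6, 8] fails for $L=k$ and $M=A=k[t]$.)

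Other approaches require a larger theory. Green, Reiten and Solberg [4] work with $T$-Koszul algebras. Madsen [9] treats these by Keller's differential graded methods [5], assuming that $A_0$ has finite global dimension. Positselski [12] develops quadratic duality and Koszulity over an arbitrary base ring.

The proof below uses no truncations, projective covers, quadratic duals, bar constructions or derived equivalences. It rests on the reflexivity of finitely generated projective $A_0$-modules, which gives the following formula.

**Theorem 1.2.** *Let $A$ be a Koszul algebra which is projective as a left $A_0$-module, and let $M$ be a Koszul $A$-module. For every right $A_0$-module $X$, regarded as a $\Gamma$-module concentrated in degree 0, and for all $m,n\geqslant 0$,*
$$\operatorname{ext}^m_\Gamma(EM,X[n])\cong\operatorname{Tor}^{A_0}_{n-m}(X,M_n).$$

Condition (S) serves only to make $A$ and $M$ projective over $A_0$. The right side then vanishes for $m\neq n$, so $EM$ is Koszul. For $m=n$ and $X=A_0$ the formula returns $M_n$, and the isomorphism is induced by an $A$-linear evaluation map.

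The idea of regarding the Koszul complex as a complex of bimodules is classical [2, 5]. For semisimple $A_0$, the works closest to our argument are those of Martínez-Villa and Saorín [10] and of Mazorchuk, Ovsienko and Stroppel [11]. They identify linear complexes of projectives with modules over the quadratic dual, and in [11] the linear resolutions of simple modules appear as injective objects. Avramov [1] proves a contravariant duality for DG algebras over a field by means of twisted tensor products. Our simplification is to obtain the bimodule structure directly from uniqueness of lifts, and then to derive both coinduction and biduality from a single isomorphism (Lemma 3.1).

The paper is arranged as follows. Section 2 contains two elementary lemmas on Koszul modules. In Section 3 we prove Theorem 1.2, and in Section 4 we deduce the duality.

We use the following conventions. Algebras are over a field $k$, non-negatively graded and locally finite. Modules are left modules unless stated otherwise, and $\otimes$ means $\otimes_{A_0}$. The shift is given by $M[s]_i=M_{i-s}$. The functors $\hom$ and $\operatorname{ext}$ are taken in the category of all graded modules with maps of degree 0.

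To handle Yoneda products, we view elements of $\operatorname{ext}^m(N,N')$ as morphisms $N\to\Sigma^mN'$ in the derived category $\mathcal D$, so that the product is composition. The translation $\Sigma$ is taken without changing the sign of the differential. (The signed convention gives isomorphic algebras and modules, by rescaling degree $i$ by $(-1)^{i(i-1)/2}$.) We use the standard fact that acyclic resolutions compute Ext [13, Tag 015E], in this form:

> If $I=(I^0\to I^1\to\cdots)$ is a complex with $\operatorname{ext}^s(N,I^m)=0$ for all $s>0$ and all $m$, then the canonical map $H^m\hom(N,I)\to\operatorname{Hom}_{\mathcal D}(N,\Sigma^mI)$ is bijective.

## 2. Generalized Koszul modules

Let $P\to M$ be a linear resolution of a Koszul $A$-module. Each $P^i$ is a summand of a direct sum of copies of $A[i]$. Hence $P^i_i$ is a projective $A_0$-module and multiplication gives $A\otimes P^i_i\cong P^i$. In degree $n$ the resolution reads
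$$0\to P^n_n\to\cdots\to P^1_n\to P^0_n\to M_n\to 0,\qquad P^i_n\cong A_{n-i}\otimes P^i_i. \tag{2.1}$$
By induction on $n$, every $P^n_n$ is finite-dimensional. The differentials of $\operatorname{Hom}_A(P,A_0)$ vanish for degree reasons, so
$$(EM)_i=\operatorname{ext}^i_A(M,A_0[i])=\operatorname{Hom}_{A_0}(P^i_i,A_0). \tag{2.2}$$

When $A$ is Koszul, we fix a linear resolution $K\to A_0$. Since $K^0_0\cong A_0$, we may take $K^0=A$, with the projection as augmentation. The image of $K^1$ is then $A_{>0}$, so $A$ is automatically generated in degrees 0 and 1.

The next lemma is the only place where (S) is used.

**Lemma 2.1.** *If $A$ is Koszul and $A_0$ satisfies (S), then $A$ and all Koszul $A$-modules are projective $A_0$-modules.*

*Proof.* By (S), the leftmost map of a finite projective resolution over $A_0$ splits, so the resolution can be shortened. Thus every $A_0$-module of finite projective dimension is projective.

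For $n\geqslant1$ we have an exact sequence $0\to K^n_n\to\cdots\to K^1_n\to A_n\to0$, in which $K^i_n$ is a summand of a direct sum of copies of $A_{n-i}$. By induction on $n$, all $A_n$ are projective. For a Koszul module $M$, the sequence (2.1) is therefore a finite projective resolution of $M_n$. So $M_n$ is projective. $\square$

We also need a version of the usual Ext criterion (compare [2, Proposition 2.1.3]).

**Lemma 2.2.** *Let $N=\bigoplus_{i\geqslant0}N_i$ be a locally finite graded $A$-module, and suppose that $A$ and $N$ are projective $A_0$-modules. If $\operatorname{ext}^m_A(N,X[n])=0$ for all $A_0$-modules $X$ and all $n>m\geqslant0$, then $N$ is Koszul.*

*Proof.* We have $\hom_A(N,X[n])=\operatorname{Hom}_{A_0}((N/A_{>0}N)_n,X)$. The case $m=0$ therefore shows that $N$ is generated in degree 0, and we obtain an exact sequence
$$0\to N'\to A\otimes N_0\to N\to0$$
whose middle term is projective and generated in degree 0. The sequence splits over $A_0$. So $N'$ is a locally finite projective $A_0$-module, and $N'_0=0$.

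For $n>0$ and $m\geqslant0$, the long exact sequence gives $\operatorname{ext}^m_A(N',X[n])\cong\operatorname{ext}^{m+1}_A(N,X[n])$. Thus $N'[-1]$ satisfies the same hypotheses as $N$. Repeating the construction and splicing the sequences gives a linear resolution. $\square$

## 3. A coresolution over the Yoneda algebra

In this section $A$ is a Koszul algebra which is projective as a left $A_0$-module, and $P\to M$ is a linear resolution of a Koszul module.

The algebra $\Gamma_0=\operatorname{End}_A(A_0)$ consists of right multiplications, so left $\Gamma_0$-modules are the same as right $A_0$-modules. By (2.2), $(EM)_i$ is the dual of a finitely generated projective $A_0$-module. Hence **$EM$ and $\Gamma$ are locally finite and projective over $\Gamma_0$.**

Regard $f\in(EM)_i$ as a map $P^i\to A_0[i]$. By the comparison theorem it lifts to a chain map $\tilde f$ with components $P^{i+j}\to K^j[i]$, which is unique up to homotopy. We set $\tilde f=0$ on $P^t$ for $t<i$. A homotopy consists of maps $P^{i+j}\to K^{j+1}[i]$. These are all zero, because the source is generated in degree $i+j$ and the target vanishes in that degree. So **the lift $\tilde f$ is unique.** In particular it is linear in $f$, and
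$$\widetilde{\gamma f}=\tilde\gamma\,\tilde f\quad(\gamma\in\Gamma),\qquad\qquad \tilde f(av)=af(v)\in K^0=A\quad(a\in A,\ v\in P^i_i). \tag{3.1}$$
Taking $P=K$, we see that $\Gamma$ acts on $K$, and that this action commutes with the differential and with the action of $A$. The action of $\Gamma_0$ on $K^0=A$ is right multiplication.

Let $X$ be a right $A_0$-module. For $m\geqslant0$ define
$$I^m(X)=\bigoplus_{j\geqslant0}X\otimes K^j_{j+m},\qquad\text{with } X\otimes K^j_{j+m}\text{ placed in degree }-j-m.$$
An element of $\Gamma_i$ maps $K^j_{j+m}$ to $K^{j-i}_{j-i+m}$. So $I^m(X)$ is a graded $\Gamma$-module, and its highest component is $X\otimes A_m$, in degree $-m$. The differential of $K$ maps $K^j_{j+m}$ to $K^{j-1}_{j+m}$, and therefore gives a complex of graded $\Gamma$-modules
$$I(X):\quad I^0(X)\to I^1(X)\to I^2(X)\to\cdots.$$
This complex is just $X\otimes K$ with new indices. For example, if $A=k[t]$, then $I(k)$ is the familiar injective coresolution of $k$ over $\Gamma=k[\epsilon]/(\epsilon^2)$.

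The following lemma will be used twice, first for $A_0$ and then for $M$.

**Lemma 3.1.** *For all $i,m\geqslant0$, the map*
$$X\otimes P^i_{i+m}\to\operatorname{Hom}_{\Gamma_0}\big((EM)_i,\,X\otimes A_m\big),\qquad x\otimes p\mapsto\big(f\mapsto x\otimes\tilde f(p)\big),$$
*is bijective.*

*Proof.* Put $Y=X\otimes A_m$ and $V=P^i_i$. By (2.1), (2.2) and (3.1), this is the canonical map
$$Y\otimes V\to\operatorname{Hom}_{A_0^{\mathrm{op}}}\big(\operatorname{Hom}_{A_0}(V,A_0),Y\big),\qquad y\otimes v\mapsto\big(f\mapsto yf(v)\big).$$
It is natural in $V$ and bijective for $V=A_0$. Hence it is bijective for every finitely generated projective $V$. $\square$

**Lemma 3.2.** *Let $N$ be a graded $\Gamma$-module, and let $m\geqslant0$ and $n\in\mathbb Z$.*

1. *The complex $I(X)$ is a coresolution of $X$.*
2. *Restriction to degree $n-m$ gives an isomorphism*
$$\hom_\Gamma(N,I^m(X)[n])\cong\operatorname{Hom}_{\Gamma_0}(N_{n-m},X\otimes A_m).$$
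3. *If $N$ is projective over $\Gamma_0$, then $H^m\hom_\Gamma(N,I(X)[n])\cong\operatorname{ext}^m_\Gamma(N,X[n])$ canonically.*

*Proof.* (1): The degree 0 part of $I(X)$ is $X\otimes A_0=X\subseteq I^0(X)$. For $s>0$, its degree $-s$ part is obtained by applying $X\otimes-$ to
$$0\to K^s_s\to\cdots\to K^0_s\to0.$$
This is a bounded exact complex of projective $A_0$-modules. So it splits and remains exact after tensoring.

(2): By Lemma 3.1 with $P=K$, the rule $u\mapsto(\gamma\mapsto\gamma u)$ identifies $I^m(X)$ with the coinduced module
$$\bigoplus_{j\geqslant0}\operatorname{Hom}_{\Gamma_0}(\Gamma_j,X\otimes A_m),\qquad(\delta\psi)(\gamma)=\psi(\gamma\delta).$$
The statement is now the adjunction between restriction and coinduction. Explicitly, the unique extension of $\varphi:N_{n-m}\to X\otimes A_m$ sends $y\in N_{n-m-j}$ to the map $\gamma\mapsto\varphi(\gamma y)$ on $\Gamma_j$, and is zero in degrees above $n-m$.

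(3): Since $\Gamma$ is projective over $\Gamma_0$, each degree of a graded projective resolution of $N$ is a projective resolution over $\Gamma_0$. So (2) gives
$$\operatorname{ext}^s_\Gamma(N,I^m(X)[n])\cong\operatorname{Ext}^s_{\Gamma_0}(N_{n-m},X\otimes A_m)=0\qquad(s>0).$$
By (1), the complex $I(X)[n]$ is therefore an acyclic resolution of $X[n]$ for $\hom_\Gamma(N,-)$. $\square$

*Proof of Theorem 1.2.* Fix $n$, put $P^i=0$ for $i<0$, and consider the evaluation maps
$$X\otimes P^{n-m}_n\to\hom_\Gamma(EM,I^m(X)[n]),\qquad x\otimes p\mapsto\big(f\mapsto x\otimes\tilde f(p)\big). \tag{3.2}$$
If $f\in(EM)_i$, then $\tilde f(p)\in K^{n-m-i}_{n-i}$. So the map $f\mapsto x\otimes\tilde f(p)$ has degree 0, and it is $\Gamma$-linear by (3.1). The maps (3.2) commute with the differentials because every $\tilde f$ does.

For $m\leqslant n$, the composite of (3.2) with the isomorphism in Lemma 3.2(2) is the bijection of Lemma 3.1 for $i=n-m$. For $m>n$ both sides of (3.2) are zero. Thus (3.2) is an isomorphism of complexes.

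Take the $m$-th cohomology. On the left we get $\operatorname{Tor}^{A_0}_{n-m}(X,M_n)$, since (2.1) is a projective resolution of $M_n$. On the right we get $\operatorname{ext}^m_\Gamma(EM,X[n])$ by Lemma 3.2(3). $\square$

## 4. Generalized Koszul duality

Let $\mathcal K(A)$ be the category of those Koszul $A$-modules which are projective over $A_0$. We prove the duality in a form that does not need (S).

**Theorem 4.1.** *Let $A$ be a Koszul algebra which is projective as a left $A_0$-module. Then $\Gamma$ has the same two properties, and $A\cong\operatorname{Ext}^*_\Gamma(\Gamma_0,\Gamma_0)$ as graded algebras. Under this identification, $E$ and $E_\Gamma$ are mutually quasi-inverse dualities between $\mathcal K(A)$ and $\mathcal K(\Gamma)$.*

*Proof.* **The Koszul property.** Let $M\in\mathcal K(A)$. By Theorem 1.2, $\operatorname{ext}^m_\Gamma(EM,X[n])=0$ for $m\neq n$. As $\Gamma$ and $EM$ are projective over $\Gamma_0$, Lemma 2.2 shows that $EM\in\mathcal K(\Gamma)$. Taking $M=A$, we find that $EA=\operatorname{Hom}_A(A,A_0)\cong\Gamma_0$ is a Koszul module. So $\Gamma$ is a Koszul algebra.

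**The double dual.** Identify $\Gamma_0$ and $EA$ with the right $A_0$-module $A_0$ by evaluating at 1. Let $I=I(A_0)$, which is $K$ reindexed. The inclusion $\eta:\Gamma_0\to I$ is invertible in $\mathcal D$ by Lemma 3.2(1).

For $p\in P^0_n$, let $\bar p$ be its image in $M_n$, and let $\mathrm{ev}_p:EM\to\Sigma^nI[n]$ be the chain map $f\mapsto\tilde f(p)$. The case $m=n$, $X=A_0$ of the proof of Theorem 1.2, together with (2.2) for $\Gamma$, gives a bijection
$$\theta_M:M_n\to\operatorname{ext}^n_\Gamma(EM,\Gamma_0[n])=(E_\Gamma EM)_n,\qquad\bar p\mapsto\eta^{-1}\circ\mathrm{ev}_p.$$
Here and below we omit shifts of morphisms.

Multiplication by $a\in A_s$ commutes with $\Gamma$ and with the differential of $K$, so it is a chain map $\lambda_a:I\to\Sigma^sI[s]$. Each $\tilde f$ is $A$-linear, so $\mathrm{ev}_{ap}=\lambda_a\circ\mathrm{ev}_p$. For $M=P=A$ we have $\mathrm{ev}_1=\eta$, and hence $\theta_A(a)=\eta^{-1}\lambda_a\eta$. Therefore
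$$\theta_M(a\bar p)=\eta^{-1}\lambda_a\,\mathrm{ev}_p=\theta_A(a)\,\theta_M(\bar p).$$
With $M=A$, this shows that $\theta_A:A\to\operatorname{Ext}^*_\Gamma(\Gamma_0,\Gamma_0)$ is an isomorphism of graded algebras. For general $M$, it shows that $\theta_M$ is an isomorphism of graded $A$-modules.

To check naturality, lift $g:M\to M'$ to a chain map $\hat g:P\to P'$ of linear resolutions. For $f\in EM'$, the unique lift of $(Eg)(f)$ is $\tilde f\hat g$. So $\mathrm{ev}_{\hat g(p)}=\mathrm{ev}_p\circ Eg$, which says that $\theta_{M'}\circ g=(E_\Gamma Eg)\circ\theta_M$.

**The duality.** We have shown that $\Gamma$ satisfies the same hypotheses as $A$. After identifying $A$ with $\operatorname{Ext}^*_\Gamma(\Gamma_0,\Gamma_0)$ through $\theta_A$, we therefore have a functor $E_\Gamma:\mathcal K(\Gamma)\to\mathcal K(A)$, and $E_\Gamma E\cong\mathrm{id}$. The same result applied to $\Gamma$ gives a contravariant functor $F:\mathcal K(A)\to\mathcal K(\Gamma)$ with $FE_\Gamma\cong\mathrm{id}$. Then $F\cong FE_\Gamma E\cong E$, so $EE_\Gamma\cong\mathrm{id}$ as well. $\square$

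*Proof of Theorem 1.1.* By Lemma 2.1, $A$ is projective over $A_0$ and $\mathcal K(A)$ contains all Koszul $A$-modules. Thus Theorem 4.1 applies, and $\Gamma$ is Koszul. Condition (S) is left-right symmetric, so it also holds for $\Gamma_0\cong A_0^{\mathrm{op}}$. By Lemma 2.1 again, $\mathcal K(\Gamma)$ contains all Koszul $\Gamma$-modules. The theorem now follows from Theorem 4.1. $\square$

The formula also shows exactly when $E$ preserves the Koszul property.

**Corollary 4.2.** *Let $A$ be as in Theorem 4.1, and let $M$ be a Koszul $A$-module. Then $EM$ is Koszul if and only if $M$ is projective over $A_0$.*

*Proof.* One direction is part of Theorem 4.1. If $EM$ is Koszul, its linear resolution gives $\operatorname{ext}^{n-1}_\Gamma(EM,X[n])=0$ for $n\geqslant1$. By Theorem 1.2, $\operatorname{Tor}^{A_0}_1(X,M_n)=0$ for all $X$. So the finite-dimensional module $M_n$ is flat, hence projective. Finally, $M_0\cong P^0_0$ is always projective. $\square$

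We end with an example showing that Theorem 1.1 fails without (S).

**Example 4.3.** Let $A_0$ be a finite-dimensional algebra admitting a non-split monomorphism $u:U\to V$ between finitely generated projective modules. The polynomial algebra $A=A_0[t]$, with $t$ in degree 1, is Koszul and free over $A_0$. Let $M$ be the cokernel of the injective map
$$(A\otimes U)[1]\to A\otimes V,\qquad a\otimes x\mapsto at\otimes u(x).$$
Then $M$ is Koszul, but $M_1\cong V/u(U)$ is not projective. By Corollary 4.2, $EM$ is not Koszul.
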